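\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\KKr}{\KK_{\RR}}
\newcommand{\resK}{\widetilde{\KK}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\ddiv}{div}

\title{Real lifts of tropical bitangents via the Weil pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
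The 28 bitangents of a plane quartic with smooth tropicalization are distributed among seven classes of tropical bitangents. Cueto and Markwig proved that, for generic quartics over a real closed valued field, every class has zero or four real lifts. We give a short proof that uses neither a classification of the classes nor the topology of real curves. The lifts of a class differ by elements of a Lagrangian subspace of the $2$-torsion of the Jacobian. Conjugation acts trivially on the quotient by this subspace, hence by duality on the subspace itself.

The argument needs no genericity and works over Henselian fields of residue characteristic other than two. We also write each class as an intersection of tropical half-spaces, which explains its tropical convexity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

An enumerative problem with finitely many solutions can acquire infinitely many after tropicalization, and one must then decide which of them lift, and over which fields. Bitangents of plane quartics are a basic example. The bitangents of a smooth tropical quartic form seven classes~\cite{BLMPR}, and each class accounts for four of the 28 classical bitangents~\cite{CJ,JL,LM}. A smooth real quartic has $4$, $8$, $16$ or $28$ real bitangents, and Len and Markwig conjectured that the four lifts of a class are all real as soon as one of them is~\cite[Conjecture 5.1]{LM}. Cueto and Markwig confirmed this under genericity assumptions. Our purpose is to give a simpler proof of their theorem, in which these assumptions play no role.

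\begin{theorem}[{cf.~\cite[Theorem 1.2]{CM}}]\label{thm:real}
Let $\KKr$ be a real closed field that is complete, or merely Henselian, for a non-trivial real-valued non-Archimedean valuation. Let $C$ be a smooth plane quartic over $\KKr$ with smooth tropicalization $\Gamma$. Then the number of lifts over $\KKr$ of any bitangent class of $\Gamma$ is zero or four.
\end{theorem}

The proof in~\cite{CM} sorts the bitangent classes into 41 shapes and solves local lifting equations for each one. Markwig, Payne and Shaw extended this case analysis to other Henselian fields~\cite[Theorem 1.2]{MPS1}. They later found a much shorter proof over real closed fields, without genericity assumptions~\cite[Corollary 3]{MPS2}, which is the simplest one we know of. It starts from the count of four lifts per class due to Jensen and Len~\cite{JL}. To this it adds Kummer's results on the locus of lines avoiding a real quartic~\cite{Kum}, their transfer to $\KKr$ by Tarski's principle, the convexity of the components of that locus, and a lifting theorem of Osserman and Rabinoff~\cite{OR}.

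We replace all of these additions by one identity. Let $J[2]$ be the $2$-torsion of the Jacobian of $C$, with its Weil pairing $\langle\,,\rangle$. Let $W\subset J[2]$ consist of the classes that tropicalize to zero, and let $\sigma$ be complex conjugation. Then:
\begin{enumerate}[(A)]
\item two bitangents lift the same class exactly when their theta characteristics differ by an element of $W$;
\item $\sigma\eta-\eta\in W$ for all $\eta\in J[2]$, because conjugate points have the same tropicalization;
\item $W=W^{\perp}$.
\end{enumerate}
Since $\sigma$ preserves the pairing, (B) and (C) give
\begin{equation}\label{eq:key}
\langle\sigma\xi,\sigma\eta\rangle=\langle\xi,\eta\rangle=\langle\xi,\sigma\eta\rangle
\qquad\text{for all }\xi\in W,\ \eta\in J[2].
\end{equation}
Thus $\sigma$ fixes $W$ pointwise, and by (A) it fixes all lifts of a class or none.

Statement (A) is essentially the definition of the classes, and (C) is already a step in the count of Jensen and Len~\cite[Proposition 4.3]{JL}. If their paper is granted, as it is in~\cite{MPS2}, the previous paragraph is therefore the whole proof. We nevertheless prove (A), (B), (C) and the count directly, using only classical facts on theta characteristics and the basic theory of skeleta. The order of $\KKr$ is irrelevant to the argument, and we obtain the following more general statement.

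\begin{theorem}\label{thm:general}
Let $\KK$ be a complete, algebraically closed, non-trivially valued field of residue characteristic other than two. Let $C=V(q)$ be a smooth plane quartic over $\KK$ with smooth tropicalization $\Gamma$. A bitangent class of $\Gamma$ that has a lift has exactly four. An automorphism of $\KK$ that preserves the valuation and fixes the coefficients of $q$ fixes all four lifts or none of them.
\end{theorem}

To prove (A), we describe all bitangent classes by one system of inequalities. This recovers the convexity assertion of~\cite[Theorem 1.1]{CM}, which was obtained there by inspecting the 41 shapes.

\begin{theorem}\label{thm:convex}
Each bitangent class of a smooth tropical plane quartic is an intersection of closed min-tropical half-spaces. In particular, it is min-tropically convex.
\end{theorem}

The list of shapes itself and the explicit sign rules of~\cite{CM} are neither used nor reproved here.

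Several of our ingredients have earlier sources. The link between parities of slopes, cycles modulo two and tropical theta characteristics is due to Zharkov~\cite{Zha}. Counting lifts by restricting a quadratic form to $W$ is the idea of Jensen and Len. They deduce (C) from the uniformization of the Jacobian, Zharkov's non-effective theta characteristic and Baker's specialization lemma, whereas we use a case of Weil reciprocity on $\PP^1$ that can be checked by hand. Statement (C) is also an instance of Grothendieck's orthogonality theorem~\cite{SGA}, and the conclusion $\sigma|_W=\mathrm{id}$ reflects the familiar fact that a split torus has rational $2$-torsion. To our knowledge, neither its application to Theorem~\ref{thm:real} nor the half-space description of the classes has appeared before.

Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:classes} is combinatorial and proves Theorem~\ref{thm:convex}. In Section~\ref{sec:lifting} we establish (A), (B), (C) and count the lifts. Theorems~\ref{thm:real} and~\ref{thm:general} follow in Section~\ref{sec:real}.

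\section{Tropical bitangents, skeleta and theta characteristics}\label{sec:prelim}

Let $\KK$, $q$, $C\subset\PP^2$ and $\Gamma$ be as in Theorem~\ref{thm:general}, and let $\sigma$ be an automorphism of $\KK$ that preserves the valuation and fixes the coefficients of $q$. We write $\resK$ for the residue field and choose a splitting $\omega\mapsto t^{\omega}$ of the valuation~\cite[Lemma 2.1.15]{MS}. The \emph{initial form} $\bar a\in\resK^*$ of $a\in\KK^*$ is the residue of $t^{-\val a}a$.

We use affine coordinates $x,y$ and the max convention. Thus $\Gamma\subset\RR^2$ is the closure of the set of points $\Trop p=(-\val x(p),-\val y(p))$, where $p$ runs over the points of $C$ in the torus. Smoothness of $\Gamma$ means that the Newton subdivision of $q$ is a unimodular triangulation of the triangle with vertices $(0,0)$, $(4,0)$, $(0,4)$. The graph $\Gamma$ is then connected, has first Betti number three, and has four ends in each of the directions $(-1,0)$, $(0,-1)$, $(1,1)$. We call the last four \emph{diagonal}. Each of the three coordinate lines meets $C$ in four distinct points.

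Ends count as edges, and slopes are measured with respect to lattice length. We treat sets of edges as chains over $\FF_2$. The boundary $\partial Z$ of such a chain is the sum of the vertices lying on an odd number of its edges.

\subsection{Tropical bitangents}
Let $X_1,X_2$ be the coordinate functions on $\RR^2$, and put $X_0=0$. The tropical line $\Lambda_v$ with vertex $v\in\RR^2$ is the corner locus of
\[
\lambda_v(P)=\max_{i=0,1,2}X_i(P-v).
\]
Its complement consists of three open sectors $U_i(v)$, on which the $i$-th term is the strict maximum. The stable intersection of $\Gamma$ and $\Lambda_v$ is the degree four divisor $\ddiv(\lambda_v)$ on $\Gamma$, whose multiplicity at $P$ is the sum of the outgoing slopes of $\lambda_v$ along $\Gamma$ at $P$.

\begin{definition}\label{def:bitangent}
The line $\Lambda_v$ is \emph{bitangent} to $\Gamma$ if $\Gamma\cap\Lambda_v$ is connected, or has two components of stable multiplicity two each. A \emph{bitangent class} is a connected component of the set of all such $v$. A \emph{lift} of a class is a bitangent line of $C$ whose tropicalization has its vertex in the class.
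\end{definition}

Classes can also be defined by linear equivalence of tangency points. Remark~\ref{rem:linear} checks that the two definitions agree.

By convexity of $\lambda_v$ and balancing, the multiplicity at a point of $\Gamma\cap\Lambda_v$ is non-negative, and it vanishes only if $\Gamma$ is contained in $\Lambda_v$ near that point. Since $\Gamma$ is connected, every component of $\Gamma\cap\Lambda_v$ has positive multiplicity. Hence \emph{$\Lambda_v$ is bitangent if and only if every component of $\Gamma\cap\Lambda_v$ has even multiplicity.}

\begin{remark}\label{rem:degenerate}
In~\cite{CM} the three coefficients of each bitangent of $C$ are assumed to be non-zero. This assumption can be dropped. At most one coefficient vanishes, since no coordinate line is bitangent. If one does, we read its valuation as a sufficiently large real number. In other words, we regard the degenerate tropical line as the point at infinity of a ray of vertices. The sector belonging to the vanishing coefficient then misses $\Gamma$, and the proofs below apply unchanged.
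\end{remark}

\subsection{Skeleta}
A curve with smooth tropicalization is a Mumford curve, and its tropicalization is fully faithful~\cite{Jel}. So tropicalization identifies the skeleton of $C\cap(\KK^*)^2$ isometrically with $\Gamma$, and all residue curves are projective lines. Removing further points from $C$ attaches trees to the skeleton~\cite[Section 3]{BPR}. In this setting, the slope formula~\cite[Theorem 5.15]{BPR} and the description of units on annuli~\cite[Proposition 2.2]{BPR} take the following form.

\begin{theorem}\label{thm:skeleton}
Let $S\subset C(\KK)$ be a finite set containing the twelve points on the coordinate lines. There is a metric graph $\Sigma$, obtained from $\Gamma$ by subdividing edges and attaching finitely many trees, each at one vertex, whose ends $e_p$ are indexed by the points $p\in S$. The ends of $\Gamma$ belong to the twelve points, and the diagonal ones to the points at infinity.

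Each rational function $f\neq0$ with zeros and poles in $S$ defines a continuous function $\trop f$ on $\Sigma$, linear with integer slope on every edge, and an initial form $f_u\in\resK(z)^*$ at every vertex $u$. They satisfy $\trop(fg)=\trop f+\trop g$ and $(fg)_u=f_ug_u$. Writing $-\ord_{u,e}f$ for the outgoing slope of $\trop f$ at $u$ along $e$, we have:
\begin{enumerate}[(i)]
\item $(\trop f)(\Trop p)=-\val f(p)$ for each torus point $p\in C(\KK)$ such that $\Trop p$ is not a vertex of $\Sigma$.
\item $\ord_{u,e_p}f=\ord_pf$, where $u$ is the vertex of the end $e_p$.
\item The edges $e$ at $u$ correspond to distinct points $z_{u,e}\in\resK$, independent of $f$, and
\[
f_u=\alpha\prod_{e\ni u}(z-z_{u,e})^{\ord_{u,e}f}\quad\text{for some }\alpha\in\resK^*,
\qquad\sum_{e\ni u}\ord_{u,e}f=0.
\]
\item Suppose $\trop f$ is constant on $e$. If $e$ is bounded, then $f_u(z_{u,e})$ is the same for both endpoints $u$ of $e$. If $e=e_p$, then $f_u(z_{u,e})=\overline{f(p)}$.
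\end{enumerate}
\end{theorem}

Here $\trop f$ is the function $-\val f$ on the skeleton of $C\smallsetminus S$, and $f_u$ is the reduction of $t^{(\trop f)(u)}f$ at $u$. The coordinate $z$ on the residue curve is chosen so that no edge corresponds to $\infty$. Item (iv) holds because a unit of slope zero on an open annulus or disc is a constant times a function that reduces to $1$.

\subsection{Theta characteristics}
The following facts are classical and hold in every characteristic other than two; see~\cite{Mum}, \cite{How} and~\cite[Chapters 5 and 6]{Dol}. Hyperflex lines count as bitangents.

\begin{theorem}\label{thm:theta}
Let $J[2]\cong\FF_2^6$ be the $2$-torsion subgroup of the Jacobian of $C$.
\begin{enumerate}[(i)]
\item Write $2D_\ell$ for the divisor cut on $C$ by a bitangent $\ell$. Then $\ell\mapsto\theta_\ell=[D_\ell]$ is a bijection from the 28 bitangents to the odd theta characteristics.
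\item The Weil pairing $J[2]\times J[2]\to\FF_2$ is bilinear, symmetric and non-degenerate. If $D$ and $E$ have disjoint supports, $2D=\ddiv f$ and $2E=\ddiv g$, then
\[
(-1)^{\langle[D],[E]\rangle}=f(E)/g(D),\qquad\text{where }f\Big(\sum n_p\,p\Big)=\prod f(p)^{n_p}.
\]
\item For a theta characteristic $\theta$, the function $Q(\eta)=h^0(\theta+\eta)+h^0(\theta)\bmod 2$ on $J[2]$ satisfies $Q(\eta+\xi)=Q(\eta)+Q(\xi)+\langle\eta,\xi\rangle$.
\end{enumerate}
\end{theorem}

\section{Bitangent classes and their convexity}\label{sec:classes}

In this section we show that the class of a tropical bitangent $\Lambda_v$ is recorded by the parities of the slopes of $\lambda_v$ away from $\Lambda_v$.

\begin{definition}
A set $Z$ of edges of $\Gamma$ is \emph{admissible} if $\partial Z=0$ and the ends in $Z$ are exactly the diagonal ones. For such $Z$, let $B_Z$ be the set of $v\in\RR^2$ with the following property: on each segment of $\Gamma\smallsetminus\Lambda_v$, the slope of $\lambda_v$ is odd if and only if the segment lies in $Z$.
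\end{definition}

The next statement contains Theorem~\ref{thm:convex}.

\begin{proposition}\label{pr:classes}
The sets $B_Z$ are pairwise disjoint intersections of closed min-tropical half-spaces. The non-empty ones are the bitangent classes of $\Gamma$.
\end{proposition}

\begin{proof}
Fix $v$, and subdivide $\Gamma$ so that $\Gamma\cap\Lambda_v$ is a subgraph and $\lambda_v$ is linear on every edge. Let $Z_v$ be the set of edges on which $\lambda_v$ has odd slope. Its ends are the diagonal ones, and $\partial Z_v$ is the stable intersection modulo two. The admissible sets $Z$ with $v\in B_Z$ are therefore the chains $Z_v+A$, where $A$ consists of bounded edges of $\Gamma\cap\Lambda_v$ and $\partial A=\partial Z_v$. Such an $A$ exists if and only if $\partial Z_v$ has even degree on each component of $\Gamma\cap\Lambda_v$, that is, if and only if $\Lambda_v$ is bitangent. It is unique because $\Lambda_v$ is a tree. Thus the sets $B_Z$ partition the set of vertices of tropical bitangents.

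Now fix $Z$. Let $E_i$ be the union of the edges in $Z$ on which $X_i$ has even slope and the edges not in $Z$ on which $X_i$ has odd slope. Then $v\in B_Z$ if and only if $U_i(v)$ misses $E_i$ for each $i$. Explicitly, the condition is
\begin{equation}\label{eq:halfspaces}
X_i(v-P)\ \geq\ \min_{j\neq i}X_j(v-P)\qquad\text{for all }i\in\{0,1,2\}\text{ and }P\in E_i.
\end{equation}
Identify $\RR^2$ with $\RR^3/\RR(1,1,1)$ through $(X_0,X_1,X_2)$. Each inequality in~\eqref{eq:halfspaces} defines a closed min-tropical half-space, and its solutions in $\RR^3$ are closed under coordinatewise minima. Hence $B_Z$ is closed and contains the min-tropical segment joining any two of its points, so it is connected. Finitely many disjoint, closed, connected, non-empty sets are the connected components of their union.
\end{proof}

\begin{remark}\label{rem:linear}
Tangency points $P,P'$ of a bitangent $\Lambda_v$ are defined by an equation $\ddiv(\lambda_v+\varphi)=2P+2P'$. Here $\varphi$ is a piecewise linear function on $\Gamma$ with integer slopes, locally constant off $\Lambda_v$ and constant far out on each end. The edges on which $\psi=\lambda_v+\varphi$ has odd slope form the admissible set $Z$ with $v\in B_Z$. If $\psi'$ is the corresponding function for a second bitangent, then the two tangency divisors differ by $\ddiv((\psi-\psi')/2)$. They are linearly equivalent if and only if $(\psi-\psi')/2$ has integer slopes, that is, if and only if the two admissible sets agree. So the classes of Definition~\ref{def:bitangent} are also the linear equivalence classes used in~\cite{BLMPR,CM}.
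\end{remark}

\section{Lifting bitangent classes}\label{sec:lifting}

We now apply the same parity bookkeeping to rational functions on $C$. In each use of Theorem~\ref{thm:skeleton}, the set $S$ is taken to contain the zeros and poles of the functions involved.

\begin{lemma}\label{lm:parity}
Let $f$ be a rational function with even order at every torus point of $C$, and let $Z(f)$ be the set of edges of $\Sigma$ on which $\trop f$ has odd slope. Then $\partial Z(f)=0$ and $Z(f)\subset\Gamma$. Moreover, $Z(f)$ does not depend on $S$, and $Z(\sigma f)=Z(f)$.
\end{lemma}

\begin{proof}
We have $\partial Z(f)=0$ by Theorem~\ref{thm:skeleton}(iii), and by (ii) the set $Z(f)$ contains no end of an attached tree. Working inwards from these ends, we see that it contains no edge of an attached tree. By (i) and continuity, $\trop f$ is determined on $\Gamma$ by the numbers $\val f(p)$, independently of $S$. Since $\Trop(\sigma p)=\Trop p$ and $\val((\sigma f)(\sigma p))=\val f(p)$, the functions $\trop(\sigma f)$ and $\trop f$ agree on $\Gamma$.
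\end{proof}

For $[D]\in J[2]$, choose $f$ with $\ddiv f=2D$. The class $[D]$ determines $f$ up to squares, and $Z(f)$ contains no end by Theorem~\ref{thm:skeleton}(ii). We obtain a linear map
\[
\pi\colon J[2]\longrightarrow H_1(\Gamma,\FF_2)\cong\FF_2^3,\qquad [D]\longmapsto Z(f),
\]
and we set $W=\ker\pi$. Clearly $\dim W\geq3$. By Lemma~\ref{lm:parity} we have $\pi\circ\sigma=\pi$, which is statement (B):
\begin{equation}\label{eq:B}
\sigma\eta-\eta\in W\qquad\text{for all }\eta\in J[2].
\end{equation}
The next two lemmas are statements (A) and (C).

\begin{lemma}\label{lm:A}
Every bitangent of $C$ lifts a bitangent class. Two bitangents $\ell,\ell'$ lift the same class if and only if $\theta_\ell-\theta_{\ell'}\in W$.
\end{lemma}

\begin{proof}
View an affine equation of $\ell$ as a rational function on $C$, also written $\ell$. Its divisor is $2D_\ell$ minus the four points at infinity. By Lemma~\ref{lm:parity} and Theorem~\ref{thm:skeleton}(ii), the set $Z(\ell)$ is admissible. Let $\Lambda_v$ be the tropicalization of the line. If $\Trop p\notin\Lambda_v$, then one term of $\ell(p)$ has strictly smallest valuation. So by Theorem~\ref{thm:skeleton}(i), the functions $\trop\ell$ and $\lambda_v$ differ by a constant on $\Gamma\smallsetminus\Lambda_v$. Hence $v\in B_{Z(\ell)}$. Since $\ddiv(\ell/\ell')=2(D_\ell-D_{\ell'})$, we have $\pi(\theta_\ell-\theta_{\ell'})=Z(\ell)+Z(\ell')$. Both claims now follow from Proposition~\ref{pr:classes}.
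\end{proof}

\begin{lemma}\label{lm:C}
We have $W=W^{\perp}$. In particular, $\dim W=3$.
\end{lemma}

\begin{proof}
Since $\dim W\geq3$, it suffices to show that the pairing vanishes on $W$. Represent two elements of $W$ by divisors $D,E$ with disjoint supports, and write $2D=\ddiv f$ and $2E=\ddiv g$. By Lemma~\ref{lm:parity} and the definition of $W$, all slopes of $\trop f$ and $\trop g$ on $\Sigma$ are even.

Fix a vertex $u$ of $\Sigma$. For each edge $e$ at $u$, write $\ord_{u,e}f=2a_e$, $\ord_{u,e}g=2b_e$ and $z_e=z_{u,e}$. The function $f^{b_e}/g^{a_e}$ has slope zero on $e$, so we may define
\[
c(u,e)=\big(f^{b_e}/g^{a_e}\big)_u(z_e)\in\resK^*.
\]
We multiply these numbers in two ways. By Theorem~\ref{thm:skeleton}(iii), there are $\alpha,\beta\in\resK^*$, independent of $e$, such that
\[
c(u,e)=\alpha^{b_e}\beta^{-a_e}\prod_{e'\neq e}(z_e-z_{e'})^{2(a_{e'}b_e-a_eb_{e'})}.
\]
In the product over all $e$ at $u$, the factors indexed by $(e,e')$ and $(e',e)$ cancel, because their exponents are even and opposite. As $\sum a_e=\sum b_e=0$, we get $\prod_{e\ni u}c(u,e)=1$ for every $u$.

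Next we group the factors by edges, using Theorem~\ref{thm:skeleton}(iv). Passing from one endpoint of a bounded edge to the other changes the signs of $a_e$ and $b_e$, so the two factors of this edge cancel. For an end $e_p$, the integers $a_{e_p}$ and $b_{e_p}$ are the coefficients of $p$ in $D$ and $E$, and at most one of them is non-zero. Therefore
\[
1=\prod_{u}\prod_{e\ni u}c(u,e)=\overline{f(E)/g(D)}.
\]
Since $f(E)/g(D)=\pm1$ and $\resK$ has characteristic other than two, we conclude that $f(E)/g(D)=1$.
\end{proof}

We can now count lifts, along the lines of~\cite[Theorem 4.5]{JL}.

\begin{proposition}\label{pr:four}
A bitangent class that has a lift has exactly four.
\end{proposition}

\begin{proof}
Let $\ell$ be a lift, and let $Q$ be the quadratic form of $\theta_\ell$ from Theorem~\ref{thm:theta}(iii). Its zeros are the 28 classes $\theta_{\ell'}-\theta_\ell$. By Lemma~\ref{lm:A}, we must count those in $W$. By Lemma~\ref{lm:C}, the restriction $Q|_W$ is linear. Suppose it is zero. Then for $\eta\notin W=W^\perp$, the function $\xi\mapsto Q(\eta+\xi)=Q(\eta)+\langle\eta,\xi\rangle$ is affine and non-constant on $W$. So $Q$ has four zeros on each of the seven other cosets of $W$, and $8+7\cdot4=36$ in total, a contradiction. Thus $Q|_W$ is a non-zero linear form on $W\cong\FF_2^3$, and it has four zeros.
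\end{proof}

It follows that exactly seven classes lift. By~\cite[Theorem 3.9]{BLMPR} these are all the classes, but we do not need this.

\section{Real lifts of bitangent classes}\label{sec:real}

It remains to compare the lifts of one class under $\sigma$, and then to take for $\sigma$ complex conjugation.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The count is Proposition~\ref{pr:four}. The formula in Theorem~\ref{thm:theta}(ii) shows that $\sigma$ preserves the Weil pairing. Let $\xi\in W$. By~\eqref{eq:B} and Lemma~\ref{lm:C} we have $\langle\xi,\sigma\eta-\eta\rangle=0$ for every $\eta\in J[2]$, so~\eqref{eq:key} holds. As the pairing is non-degenerate, $\sigma\xi=\xi$.

If $\ell$ and $\ell'$ lift the same class, Lemma~\ref{lm:A} allows us to take $\xi=\theta_\ell-\theta_{\ell'}$. We get
\[
\theta_{\sigma\ell}-\theta_\ell=\theta_{\sigma\ell'}-\theta_{\ell'}.
\]
By Theorem~\ref{thm:theta}(i), it follows that $\sigma\ell=\ell$ if and only if $\sigma\ell'=\ell'$.
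\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
The residue characteristic is not two, since otherwise Hensel's lemma would give a root of $z^2+z+2$ in the ordered field $\KKr$. The valuation extends uniquely to the algebraic closure $\KKr(\sqrt{-1})$, so complex conjugation $\sigma$ preserves it and extends to the completion $\KK$ of this field. The 28 bitangents are defined over $\KKr(\sqrt{-1})$, and those defined over $\KKr$ are the ones fixed by $\sigma$. Now apply Theorem~\ref{thm:general}.
\end{proof}

We close by spelling out the meaning of these results over $\RR$ and over other fields.

\begin{remark}
Suppose the coefficients of $q$ are real Puiseux series that converge for small $t>0$. Convergent complex Puiseux series form an algebraically closed field, so the 28 bitangents have convergent equations. For small $t>0$ these specialize to the 28 bitangents of the real quartic $V(q_t)$. A non-zero convergent series does not vanish for small $t>0$, so the real specializations are exactly those of the bitangents with real coefficients. Thus every class gives zero or four real bitangents near the tropical limit.
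\end{remark}

\begin{remark}
Let $q$ be defined over any Henselian field $K$ with a non-trivial real valuation and residue characteristic other than two. Theta characteristics, and hence bitangents, are defined over the separable closure of $K$. Every $K$-automorphism of the algebraic closure preserves the valuation and extends to the completion. By Theorem~\ref{thm:general}, the four lifts of a class therefore have the same field of definition over $K$. This gives~\cite[Theorem 1.2]{MPS1} without its assumptions that the quartic be generic and the value group $2$-divisible.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BLMPR} M.~Baker, Y.~Len, R.~Morrison, N.~Pflueger and Q.~Ren, \emph{Bitangents of tropical plane quartic curves}, Math. Z. \textbf{282} (2016), 1017--1031.

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, in Tropical and non-Archimedean geometry, Contemp. Math. \textbf{605}, Amer. Math. Soc., 2013; arXiv:1404.0279.

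\bibitem{CJ} M.~Chan and P.~Jiradilok, \emph{Theta characteristics of tropical $K_4$-curves}, in Combinatorial algebraic geometry, Fields Inst. Commun. \textbf{80}, Springer, 2017; arXiv:1503.05776.

\bibitem{CM} M.~A.~Cueto and H.~Markwig, \emph{Combinatorics and real lifts of bitangents to tropical quartic curves}, Discrete Comput. Geom. \textbf{69} (2023), 597--658; arXiv:2004.10891.

\bibitem{Dol} I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem{SGA} A.~Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, Expos\'e IX in SGA 7 I, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem{How} E.~Howe, \emph{The Weil pairing and the Hilbert symbol}, Math. Ann. \textbf{305} (1996), 387--392.

\bibitem{Jel} P.~Jell, \emph{Constructing smooth and fully faithful tropicalizations for Mumford curves}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1805.11594.

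\bibitem{JL} D.~Jensen and Y.~Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, Selecta Math. (N.S.) \textbf{24} (2018), 1391--1410.

\bibitem{Kum} M.~Kummer, \emph{Totally real theta characteristics}, Ann. Mat. Pura Appl. \textbf{198} (2019), 2141--2150.

\bibitem{LM} Y.~Len and H.~Markwig, \emph{Lifting tropical bitangents}, J. Symbolic Comput. \textbf{96} (2020), 122--152.

\bibitem{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Grad. Stud. Math. \textbf{161}, Amer. Math. Soc., 2015.

\bibitem{MPS1} H.~Markwig, S.~Payne and K.~Shaw, \emph{Bitangents to plane quartics via tropical geometry: rationality, $\mathbb{A}^1$-enumeration, and real signed count}, Res. Math. Sci. \textbf{10} (2023); arXiv:2207.01305.

\bibitem{MPS2} H.~Markwig, S.~Payne and K.~Shaw, \emph{Avoidance loci and tropicalizations of real bitangents to plane quartics}, Proc. Roy. Soc. Edinburgh Sect. A, doi:10.1017/prm.2023.67; arXiv:2303.07837.

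\bibitem{Mum} D.~Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem{OR} B.~Osserman and J.~Rabinoff, \emph{Lifting nonproper tropical intersections}, in Tropical and non-Archimedean geometry, Contemp. Math. \textbf{605}, Amer. Math. Soc., 2013.

\bibitem{Zha} I.~Zharkov, \emph{Tropical theta characteristics}, in Mirror symmetry and tropical geometry, Contemp. Math. \textbf{527}, Amer. Math. Soc., 2010, 165--168.

\end{thebibliography}

\end{document}
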